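\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\comp}{\mathbin{\#}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Word problems for computads and chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The word problem for computads asks whether two formal composites represent the same cell in a free strict omega-category. Makkai proved that it is decidable, and Delpeuch and Vicary solved it in polynomial time in dimension two. We use the chain complex of a computad to find its complexity in higher dimensions. The general problem is EXPSPACE-complete. In each fixed dimension greater than two it is PSPACE-complete, even for a single three-dimensional computad. We also show that the corresponding problem for free weak $n$-categories is undecidable for $n\geq 4$.
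\end{abstract}

\maketitle

\section{Introduction} \label{S1}

A computad, or polygraph, is a system of free generators for a strict $\omega$-category (\cite{Str}, \cite{Bu}; see also~\cite{ABG}). Before one can calculate with these $\omega$-categories, one must be able to tell whether two composites of generators are equal. This is the word problem for computads. Makkai~\cite{Ma} proved that it is decidable, and Forest~\cite{Fo} improved and implemented the algorithm. In dimension two, Delpeuch and Vicary~\cite{DV1} gave a polynomial-time solution. As far as we know, the complexity has not been determined in any higher dimension. For weak $n$-categories even decidability has been open: Delpeuch and Vicary~\cite{DV2} showed that the three-dimensional problem is at least as hard as recognising the unknot, and they conjectured that it is decidable for braided monoidal categories.

Steiner (\cite{SteSi}, \cite{SteOm}) describes the cells of simple $\omega$-categories, and of other loop-free ones, by double sequences of chains with nonnegative coefficients. In those cases the word problem is a matter of addition. The cells of an arbitrary computad are not determined by their chains, but we will see that the positivity of the chains still governs the problem. In Section~\ref{S2} we use it to construct a norm on cells, and in Section~\ref{S3} we deduce a short proof of Makkai's theorem with an explicit space bound. In Section~\ref{S4} we use positivity to control the interchange law. This leads in Section~\ref{S5} to the main theorem: the word problem is EXPSPACE-complete, and it is PSPACE-complete in each fixed dimension $n\geq 3$. The lower bounds come from computads in which the Eckmann--Hilton argument makes composition commutative. In a weak $n$-category that argument gives a braiding instead, and in Section~\ref{S6} we use the braiding to show that the weak word problem is undecidable for $n\geq 4$. We do not settle the weak case $n=3$.

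\section{Computads and their chain complexes} \label{S2}

This section contains the statement of the word problem and the construction of the norm. Until Section~\ref{S6} all $\omega$-categories are strict.

We use the one-sorted notation of~\cite{SteSi}. A cell~$x$ has a $j$-source $d_j^-x$ and a $j$-target $d_j^+x$, and $x\comp_j y$ is defined when $d_j^+x=d_j^-y$. The \emph{dimension} of~$x$ is the least~$j$ with $d_j^-x=x$. No symbols for identities are needed.

Our computads are finite. Thus a \emph{computad} is a finite set of generators, each with a dimension, in which every generator~$g$ of dimension $k>0$ is given a source~$s(g)$ and a target~$t(g)$. These are \emph{words}, that is, formal iterated composites, in the generators of dimension less than~$k$. They must be defined in the $\omega$-category freely generated by those generators, and if $k\geq 2$ they must have the same $(k-2)$-source and the same $(k-2)$-target. The free $\omega$-category~$F$ is presented by the relations $d_k^\pm g=g$, $d_{k-1}^-g=s(g)$ and $d_{k-1}^+g=t(g)$. An instance of the \emph{word problem} consists of a computad and two words, and the question is whether the words are defined and equal in~$F$. Dimensions and subscripts are written in unary.

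We need the standard construction of~$F$ one dimension at a time. For $k>0$, a \emph{$k$-word} is a formal composite of letters under $\comp_0,\ldots,\comp_{k-1}$ which is defined in~$F$. Here a \emph{letter} is either a $k$-dimensional generator or a cell of~$F$ of dimension less than~$k$; letters of the second kind are \emph{constants}. Two $k$-words differ by a \emph{move} if one comes from the other by replacing a subword in one of the following ways.
\begin{enumerate}
\item Replace $(a\comp_j b)\comp_j c$ by $a\comp_j(b\comp_j c)$.
\item Replace $(a\comp_j b)\comp_i(c\comp_j d)$ by $(a\comp_i c)\comp_j(b\comp_i d)$, where $i<j$.
\item Replace $e\comp_j a$ or $a\comp_j e$ by~$a$, where $e$~is a constant of dimension at most~$j$.
\item Replace a composite of two constants by its value.
\end{enumerate}
The following description can be found in \cite{Me} and~\cite{Gu}.

\begin{proposition} \label{2.1}
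The cells of dimension at most~$k$ in~$F$ form the free $\omega$-category on the generators of dimension at most~$k$. For $k=0$ they are the generators themselves. For $k>0$ they are the values of the $k$-words, and two $k$-words have the same value if and only if they are connected by moves.
\end{proposition}

Let $K_k$ be the free abelian group on the $k$-dimensional generators, and let $K_k^*$ be the submonoid that they generate. Moves do not change the sum of the generators in a $k$-word, so a cell~$x$ of dimension at most~$k$ determines a chain $[x]_k\in K_k^*$. This chain is non-zero exactly when $x$~has dimension~$k$. For a $k$-dimensional generator~$g$ with $k>0$, and for an arbitrary cell~$x$, we put
\[
 \partial g=[t(g)]_{k-1}-[s(g)]_{k-1},\qquad x_k^\alpha=[d_k^\alpha x]_k.
\]
Induction on $(k+1)$-words gives
\begin{equation} \label{E2.1}
 x_k^+-x_k^-=\partial x_{k+1}^-=\partial x_{k+1}^+.
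\end{equation}
The double sequence $(x_0^-,x_0^+\mid x_1^-,x_1^+\mid\ldots\,)$ is the image of~$x$ in Steiner's $\omega$-category $\nu K$. The double sequence of $d_j^\alpha x$ agrees with that of~$x$ below degree~$j$, has both entries equal to~$x_j^\alpha$ in degree~$j$, and vanishes above degree~$j$. That of $x\comp_j y$ is the sum of those of $x$~and~$y$ minus that of $d_j^+x$.

Makkai's proof also counts generators. We will use only the source half of the double sequence, with weights chosen to make the count monotone. By induction on dimension, define an additive function $\mu\colon K\to\Z$ and the \emph{norm} of a cell by
\[
 \mu(g)=1+\|t(g)\|,\qquad \|x\|=\sum_{k\geq 0}\mu(x_k^-),
\]
starting with $\mu(g)=1$ for zero-dimensional generators. Norms are positive integers.

\begin{proposition} \label{2.2}
We have $\|d_j^\alpha x\|\leq\|x\|$, with strict inequality if $x$~has dimension greater than~$j$. If $x\comp_j y$ is defined, then
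\[
 \max(\|x\|,\|y\|)\leq\|x\comp_j y\|\leq\|x\|+\|y\|,
\]
and the first inequality is strict if $x$~and~$y$ both have dimension greater than~$j$.
\end{proposition}

\begin{proof}
For a positive-dimensional generator~$g$ we have $\mu(\partial g)\leq\|t(g)\|<\mu(g)$. Hence $\mu(\partial c)<\mu(c)$ for every non-zero $c\in K_{j+1}^*$. By~\eqref{E2.1},
\begin{align*}
 \|x\|-\|d_j^-x\|&=\sum_{k>j}\mu(x_k^-),\\
 \|x\|-\|d_j^+x\|&=\mu(x_{j+1}^-)-\mu(\partial x_{j+1}^-)+\sum_{k>j+1}\mu(x_k^-).
\end{align*}
Both expressions are nonnegative, and both are positive if $x_k^-\neq 0$ for some $k>j$. This gives the first statement. The second follows, because
\[
 \|x\comp_j y\|=\|x\|+\|y\|-\|z\|,\quad\text{where $z=d_j^+x=d_j^-y$.}\qedhere
\]
\end{proof}

\begin{proposition} \label{2.3}
Consider an instance of the word problem of length~$N$ in which the generators have dimension at most~$n$. Then the generators, and all defined subwords of the words occurring in the instance, have norm at most $N^{n+1}$.
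\end{proposition}

\begin{proof}
If $g$~has dimension $k>0$ then $\|g\|=1+\|s(g)\|+\|t(g)\|$. The words $s(g)$ and $t(g)$ have fewer than~$N$ letters between them, so induction and Proposition~\ref{2.2} give $\|g\|\leq 1+(N-1)N^{k-1}\leq N^k$. A word with at most~$N$ letters therefore has norm at most $N^{n+1}$.
\end{proof}

\section{Cells of bounded norm} \label{S3}

We will now show that equalities between cells of bounded norm can be derived without using long words. Fix a positive integer~$B$.

We define the \emph{reduction} $\rho u$ of a $k$-word~$u$ recursively. If all the letters of~$u$ are constants, then $\rho u$ is its value, regarded as a constant. If $u$~is a generator, then $\rho u=u$. Otherwise $u=a\comp_j b$, where at least one factor contains a generator and so has dimension~$k$. We then put $\rho u=\rho b$ if $a$~has dimension at most~$j$, we put $\rho u=\rho a$ if $b$~has dimension at most~$j$, and we put $\rho u=\rho a\comp_j\rho b$ in the remaining case. Note that $\rho(a\comp_j b)$ always comes from $\rho a\comp_j\rho b$ by at most one shortening move.

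\begin{proposition} \label{3.1}
If $u$~is a $k$-word whose value has norm at most~$B$, then $\rho u$ has at most~$B^2$ letters.
\end{proposition}

\begin{proof}
There are at most~$B$ occurrences of generators in $\rho u$, because each contributes at least~$1$ to the norm. Every composite subword $a\comp_j b$ of $\rho u$ contains one of them, and its factors both have dimension greater than~$j$. By Proposition~\ref{2.2}, norms decrease strictly along any chain of subwords, so each occurrence lies in at most $B-1$ composite subwords. There are thus at most $B(B-1)$ composite subwords, and at most $B(B-1)+1$ letters.
\end{proof}

\begin{proposition} \label{3.2}
Let $u$~and~$v$ be $k$-words with at most $5B^2$ letters which have the same value, of norm at most~$B$. Then they are connected by moves through $k$-words with at most $5B^2$ letters.
\end{proposition}

\begin{proof}
Each word is connected to its reduction by shortening moves. By Proposition~\ref{2.1}, it is therefore enough to connect $\rho u$ to $\rho v$ within the given bound when $u$~and~$v$ are words of any length which differ by one move. Write $u=C[l]$ and $v=C[r]$, where $l$~and~$r$ are the subwords concerned. If they contain no generator, or if the move is of type~(3), then $\rho u=\rho v$.

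In the other cases the move is of type (1) or~(2), and the definition of~$\rho$ gives a single context~$C'$ such that $\rho u=C'[\rho l]$ and $\rho v=C'[\rho r]$. Form $l'$~and~$r'$ from $l$~and~$r$ by reducing the three or four subwords $a,b,c,d$ named in the move. Then $C'[l']$ and $C'[r']$ differ by a move, and they lead to $\rho u$ and $\rho v$ by shortening moves. By Propositions \ref{2.2} and~\ref{3.1}, the context~$C'$ and each of the reduced subwords have at most~$B^2$ letters, so all these words have at most $5B^2$ letters.
\end{proof}

\begin{theorem} \label{3.3}
Instances of the word problem of length~$N$ and dimension at most~$n$, where $n\geq 1$, can be decided in space $N^{O(n^2)}$.
\end{theorem}

\begin{proof}
Let $B=N^{n+1}$, and call a cell \emph{small} if its norm is at most~$B$. Sources, targets and factors of small cells are small. A \emph{$0$-name} is a zero-dimensional generator. A \emph{$k$-name} is a $k$-word with a small value and at most $5B^2$ letters, in which each constant is written as a $(k-1)$-name. By Proposition~\ref{3.1} and induction, every small cell of dimension at most~$k$ has a $k$-name. For $k\leq n$ a $k$-name involves at most $(5B^2)^n$ occurrences of generators, so it can be stored in $L=N^{O(n^2)}$ bits.

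We construct three procedures at each level~$k$.

(a) Decide whether a string is a $k$-name, and if so find the norm and dimension of its value.

(b) Decide whether two $k$-names have the same value.

(c) Given $k$-names for $x$~and~$y$, find a name for $d_j^\alpha x$; also decide whether $x\comp_j y$ is defined and small, and if so find a name for it.

These are trivial at level~$0$. Suppose that they are available at level $k-1$. By Proposition~\ref{2.3} we can then evaluate $s(g)$ and $t(g)$ for each $k$-dimensional generator~$g$, check that they satisfy the conditions for a computad, and compute~$\|g\|$.

For~(a), work upwards from the letters, computing for each subword its norm and $(k-1)$-names for its $(k-1)$-source and $(k-1)$-target. At a subword $a\comp_j b$, test whether $d_j^+a=d_j^-b$, compute the norm $\|a\|+\|b\|-\|d_j^+a\|$, and reject if it exceeds~$B$. The source and target are $d_{k-1}^-a$ and $d_{k-1}^+b$ if $j=k-1$, and they are the small composites $d_{k-1}^\alpha a\comp_j d_{k-1}^\alpha b$ if $j<k-1$. The value has dimension~$k$ if a generator occurs, and otherwise it is equal to its source.

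For~(b), form the graph whose vertices are the $k$-names, two being adjacent if the corresponding $k$-words are equal or differ by a move. Adjacency can be tested by trying each subword and comparing constants at level $k-1$. By Proposition~\ref{3.2}, two names have the same value if and only if they lie in the same component. Savitch's algorithm~\cite{Sa} decides this in space $O(L^2)$, together with the space for the vertex and adjacency tests.

For~(c), if $j\geq k$ then $d_j^\alpha x=x$, and the composite is defined exactly when $x=y$. If $j<k$, then the sources and targets come from~(a). To find the composite, apply the calculation in~(a) to the formal composite of the two names. If it is defined and small, compute its reduction using level $k-1$; this is a name by Proposition~\ref{3.1}.

Each level uses space bounded by a fixed polynomial in~$L$, in addition to the space for one call at a time to the level below. The total is therefore $N^{O(n^2)}$. By Proposition~\ref{2.3}, procedure~(c) at level~$n$ evaluates the two given words whenever they are defined, and (b)~compares the results.
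\end{proof}

\section{Computads with trivial one-skeleton} \label{S4}

For the lower bounds we use computads with one zero-dimensional generator and no one-dimensional generators. The operations $\comp_0$~and~$\comp_1$ are then defined everywhere, and by the Eckmann--Hilton argument they are equal and commutative. We write them as addition. The cells of dimension at most~$2$ are identified with the chains in~$K_2^*$, and we write $m\geq m'$ when $m-m'\in K_2^*$. If $x$~and~$x'$ are cells of any dimension and $m\in K_2^*$, then the interchange law gives
\begin{equation} \label{E4.1}
\begin{split}
 (x+d_2^-x'+m)\comp_2(d_2^+x+x'+m)&=x+x'+m\\
 &=(d_2^-x+x'+m)\comp_2(x+d_2^+x'+m).
\end{split}
\end{equation}

A \emph{run} from $m\in K_2^*$ is a sequence $g_1\ldots g_r$ of three-dimensional generators such that the chains
\[
 m_i=m+\partial(g_1+\ldots+g_i)
\]
satisfy $m_{i-1}\geq s(g_i)$. Its \emph{value} is the $\comp_2$-composite of the cells $g_i+\bigl(m_{i-1}-s(g_i)\bigr)$. If
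\[
 m_{i-1}\geq s(g_i)+s(g_{i+1}),
\]
then exchanging $g_i$~and~$g_{i+1}$ produces another run; we call this a \emph{swap}. Runs are the firing sequences of a Petri net, and the next result is known in that setting (\cite{DMM}; see also~\cite{BD}).

\begin{proposition} \label{4.1}
Two runs from the same chain have the same value if and only if they are connected by swaps.
\end{proposition}

\begin{proof}
Swaps preserve values by~\eqref{E4.1}. For the converse, note that runs modulo swaps form a category under concatenation, with object set~$K_2^*$. Define the sum of a run~$\sigma$ from~$m$ and a run~$\sigma'$ from~$m'$ to be the run $\sigma\sigma'$ from $m+m'$. This operation respects swaps and is associative and unital. All shuffles of $\sigma$~and~$\sigma'$ are runs from $m+m'$, and they are connected by swaps, so the sum is commutative and satisfies the interchange law with concatenation. We get a $3$-category in which $\comp_0$~and~$\comp_1$ are the sum and $\comp_2$~is concatenation. The evident morphism to it from the free $3$-category sends the value of a run to its class, and the result follows from Proposition~\ref{2.1}.
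\end{proof}

We will make swaps imitate a game played on strings. The data for the game are a finite alphabet~$\Lambda$, a relation $H\subset\Lambda\times\Lambda$, a reflexive symmetric relation $D\subset\Lambda\times\Lambda$, a letter~$f$, and a letter~$\diamond$ which is $D$-related only to itself. A string $w=w_0\ldots w_\ell$ is \emph{admissible} if $(w_{i-1},w_i)\in H$ for all~$i$. Two admissible strings differ by a \emph{step} if one comes from the other by changing a single letter to a $D$-related letter. An admissible string with $\ell>0$ and $w_0=w_\ell=\diamond$ is \emph{winning} if it is connected by steps to a string~$w'$ with $w'_1=f$.

In the following construction superscripts are taken modulo~$3$. A pair $(A',A)$ of subsets of~$\Lambda$ is \emph{good} if
\[
 A\neq\emptyset,\quad A\times A\subset D,\quad A'\times A\subset H,
\]
and otherwise it is \emph{bad}. We exclude each bad pair by means of a generator of its own, much as regions are excluded by semaphores in concurrency theory (see~\cite{Zi}). The two-dimensional generators are $y$, $z$, $g^i$, $u_a^i$, $v_a^i$ and $b^i(A',A)$, where $a\in\Lambda$ and $(A',A)$ is bad. With sums running over bad pairs, put
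\begin{align*}
 G^i&=g^i+2y+z,\qquad T^i=\sum b^i(A',A),\\
 U_a^i&=u_a^i+\sum_{A\ni a}b^i(A',A)+\sum_{A'\ni a}b^{i+1}(A',A),\\
 V_a^i&=v_a^i+\sum_{A\not\ni a}b^i(A',A)+\sum_{A'\not\ni a}b^{i+1}(A',A)+\delta_a^i z,
\end{align*}
where $\delta_f^1=1$ and all the other~$\delta_a^i$ are zero. The three-dimensional generators are the \emph{insertions}~$e_a^i$, the \emph{checks}~$c^i$, and two \emph{probes} $p$~and~$p'$, with sources and targets
\begin{align*}
 e_a^i&\colon U_a^i\to V_a^i,\\
 c^i&\colon G^i+T^i+\sum_{a\in\Lambda}V_a^{i+1}\to G^{i+1}+T^i+\sum_{a\in\Lambda}U_a^{i+1},\\
 p,p'&\colon y+z\to y+z.
\end{align*}

A \emph{state} consists of an index~$i$ modulo~$3$ and three subsets $A^0,A^1,A^2$ of~$\Lambda$. We identify it with the chain
\[
 G^i+\sum_{j=0}^2\Bigl(\sum_{a\notin A^j}U_a^j+\sum_{a\in A^j}V_a^j\Bigr).
\]
In this chain the coefficient of $b^j(A',A)$ is
\[
 |A^{j-1}\mathbin{\triangle}A'|+|A^j\mathbin{\triangle}A|,
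\]
where $\triangle$~denotes symmetric difference, so it vanishes only when $(A^{j-1},A^j)=(A',A)$. Note also that $U_a^{i+1}$ and $V_a^{i+1}$ have no terms in common with~$T^i$. A run from a state therefore passes only through states, according to the following rules. The insertion~$e_a^j$ can occur exactly when $a\notin A^j$, and it adds~$a$ to~$A^j$. The check~$c^i$ can occur exactly when the index is~$i$, the set $A^{i+1}$ is all of~$\Lambda$, and $(A^{i-1},A^i)$ is good; it empties $A^{i+1}$ and increases the index by~$1$. A probe can always occur, and it changes nothing.

\begin{proposition} \label{4.2}
Consecutive terms in a run from a state behave as follows.

\textup{(i)} An insertion can be swapped with an insertion or a probe.

\textup{(ii)} The check~$c^i$ can be swapped with $e_a^{i-1}$ or~$e_a^i$ whenever both orders give runs.

\textup{(iii)} A check cannot be swapped with a check or a probe.

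\textup{(iv)} Two probes can be swapped if and only if $f\in A^1$.
\end{proposition}

\begin{proof}
In~(i), the two sources are contained in different summands of the expression for the state. In~(ii), let the insertion be~$e_a^j$, and write the state before the two terms as
\[
 G^i+\sum_{a'\in\Lambda}V_{a'}^{i+1}+U_a^j+m.
\]
Since both orders give runs, $m+U_a^j\geq T^i$ and $m+V_a^j\geq T^i$. The chains $U_a^j$ and~$V_a^j$ have no common term, so $m\geq T^i$, as required. Part~(iii) holds because the coefficient of~$y$ in a state is~$2$. Part~(iv) holds because the coefficient of~$z$ is~$2$ if $f\in A^1$ and is~$1$ otherwise.
\end{proof}

Let $w=w_0\ldots w_\ell$ be admissible, with $\ell>0$ and $w_0=w_\ell=\diamond$. Put
\[
 \sigma(w)=\beta_1\ldots\beta_\ell,\qquad
 \beta_i=e_{w_i}^i\,c^i\prod_{a\neq w_{i-1}}e_a^{i-1},
\]
the product being taken in a fixed order on~$\Lambda$. The block~$\beta_i$ is a run from the state with index~$i$ and with
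\[
 A^{i-1}=\{w_{i-1}\},\quad A^i=\emptyset,\quad A^{i+1}=\Lambda,
\]
and it ends at the corresponding state for $i+1$. Thus $\sigma(w)$ is a run, and its initial state does not depend on~$w$.

\begin{theorem} \label{4.3}
The runs $pp'\sigma(w)$ and $p'p\,\sigma(w)$ are connected by swaps if and only if $w$~is winning.
\end{theorem}

\begin{proof}
Suppose that $w$~and~$w'$ differ by a step, with $w_i=a$ and $w_i'=b\neq a$. Then $0<i<\ell$. The term~$e_b^i$ occurs in the block $\beta_{i+1}$ of $\sigma(w)$. Move it to the left until it stands just before the check in~$\beta_i$. This can be done by swaps of types (i) and~(ii), because the pairs $(\{a,b\},\{w_{i+1}\})$ and $(\{w_{i-1}\},\{a,b\})$ are good. Doing the same with~$e_a^i$ in $\sigma(w')$ gives the same run, up to a swap of $e_a^i$ and~$e_b^i$. Hence $\sigma(w)$ and $\sigma(w')$ are connected by swaps.

If $w$~is winning, we may therefore assume that $w_1=f$, so that $\sigma(w)$ begins with~$e_f^1$. Move this term in front of the probes, swap the probes by~(iv), and move it back.

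For the converse, consider any run connected to $pp'\sigma(w)$ by swaps. By~(iii), its checks are $c^1,\ldots,c^\ell$ in that order, and its probes precede them all. Let $R_0=\{\diamond\}$, and let $R_i$ be the value of~$A^i$ at the $i$th check. At that point $A^{i-1}$ contains $R_{i-1}$, since it has not been emptied in the meantime. It follows that
\[
 R_i\neq\emptyset,\quad R_i\times R_i\subset D,\quad R_{i-1}\times R_i\subset H.
\]
The strings in $R_0\times\ldots\times R_\ell$ are thus admissible and are connected to one another by steps. A swap alters at most one of the sets~$R_i$, by adding or removing one element, so the products before and after a swap have a string in common. For $pp'\sigma(w)$ the product is~$\{w\}$. Hence, for every run under consideration, the strings in the product are connected to~$w$ by steps.

If $p'p\,\sigma(w)$ is among these runs, then in one of them the probes can be swapped. By~(iv), $f$~belongs to~$A^1$ before the first check in that run. So $f\in R_1$, and $w$~is winning.
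\end{proof}

\section{Turing machines} \label{S5}

It remains to encode computations in the game. The splitting of a rewriting rule into changes of single letters is adapted from Wrochna~\cite{Wr}. Completeness will refer to polynomial-time many-one reductions.

Let $M$ be a deterministic one-tape Turing machine which moves its head at every step and never moves to the left of the first square. We may assume that it accepts by halting in a special state while scanning a blank on the first square. Let $\Gamma$ consist of~$\diamond$, the tape symbols, and the \emph{head letters}, which are the pairs formed by a state and a tape symbol. Let $f$ be the accepting head letter. A configuration on a tape of given length is a string over~$\Gamma$ with $\diamond$ at each end and exactly one head letter. The machine acts by finitely many rules $ab\to cd$, not involving~$\diamond$, with one head letter on each side. At most one rule applies to a configuration, and none applies if it contains~$f$.

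Form~$\Lambda$ from~$\Gamma$ by adding three new letters $l,l',r$ for each rule $ab\to cd$. Let $D$ be the smallest reflexive symmetric relation containing, for each rule, the pairs
\[
 (a,l),\quad(l,l'),\quad(l',c),\quad(b,r),\quad(r,d).
\]
Let $H$ consist of all pairs obeying the following restrictions for each rule: $l$~may be followed only by $b$ or~$r$; $l'$~may be followed only by $r$ or~$d$; and $r$~may be preceded only by $l$ or~$l'$.

\begin{proposition} \label{5.1}
Let $w$ be an initial configuration on a tape long enough for the computation. Then $w$~is winning if and only if $M$~accepts.
\end{proposition}

\begin{proof}
A rule can be carried out by the steps
\[
 ab,\quad lb,\quad lr,\quad l'r,\quad l'd,\quad cd,
\]
so $w$~is winning if $M$~accepts.

Conversely, project each admissible string with $\diamond$ at both ends to a string over~$\Gamma$, by sending $l$ to~$a$, sending $l'$ to~$c$, and sending $r$ to $b$ or~$d$ according as it follows $l$ or~$l'$. The letter after~$l$ always projects to~$b$, and the letter after~$l'$ always projects to~$d$. A step between $l$~and~$l'$ therefore changes the projection by the rule or its inverse. The other steps do not change the projection. Indeed the altered letter keeps its image, and the next letter is not of type~$r$, because in one of the two strings it follows a member of~$\Gamma$.

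If $w$~is winning, it is thus connected by rules and their inverses to a configuration containing~$f$. In a directed graph with at most one edge leaving each vertex, every vertex in the component of a sink has a directed path to that sink. So $M$~accepts.
\end{proof}

We can now prove the main theorem. The passage to exponential space uses repeated squaring, as in compressed word problems~\cite{Lo}; here each squaring is performed by a generator of one dimension higher.

\begin{theorem} \label{5.2}
The word problem for computads is \textup{EXPSPACE}-complete. For each $n\geq 3$ its restriction to computads of dimension at most~$n$ is \textup{PSPACE}-complete, and there is a single three-dimensional computad whose word problem is \textup{PSPACE}-complete. The lower bounds hold even for words which are known to be defined.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{3.3}, since $n\leq N$.

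Let $M$ decide a PSPACE-complete language in polynomial space, and take the computad of Section~\ref{S4} for the associated game. Given an input, form the initial configuration~$w$ on a tape of polynomial length. There are only finitely many states, so the values of $pp'\sigma(w)$ and $p'p\,\sigma(w)$ are given by words whose lengths are linear in that of~$w$. By Proposition~\ref{4.1}, Theorem~\ref{4.3} and Proposition~\ref{5.1}, these words are equal if and only if $M$~accepts. This proves the statements about PSPACE.

Now let $M$ decide an EXPSPACE-complete language in space~$2^h$, where $h\geq 1$ is polynomial in the length of the input. Let $w$ be the initial configuration with $3\cdot 2^h+1$ blanks after the input. Then
\[
 \sigma(w)=\alpha\lambda^{2^h}\gamma,
\]
where $\alpha$~and~$\gamma$ have polynomial length and $\lambda$~consists of three blocks~$\beta_i$ for which $w_{i-1}$ and~$w_i$ are blank. The run~$\lambda$ begins and ends at the same state. We use the same symbols for runs and for the words giving their values.

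Put $\lambda_0=\lambda$. For $1\leq j\leq h$ adjoin a generator~$\lambda_j$ of dimension $j+3$ whose source and target are both $\lambda_{j-1}\comp_2\lambda_{j-1}$. By induction $d_3^\pm\lambda_j=\lambda^{2^j}$, so the word
\[
 W=\alpha\comp_2\lambda_h\comp_2\gamma
\]
satisfies $d_3^\pm W=\sigma(w)$. Adjoin also a four-dimensional generator~$\pi$ with source~$p$ and target~$p'$. Write the initial state as $y+z+m$, put $\bar p=p+m$ and $\bar\pi=\pi+m$, and consider the words
\[
 X=\bar p\comp_2\bar\pi\comp_2 W,\qquad X'=\bar\pi\comp_2\bar p\comp_2 W.
\]
They are defined, and the whole instance can be written down in polynomial time.

If $X=X'$, then applying~$d_3^+$ shows that $pp'\sigma(w)$ and $p'p\,\sigma(w)$ have the same value, so $M$~accepts. Conversely, the interchange law gives
\begin{align*}
 X&=(\bar p\comp_2\bar p\comp_2 W)\comp_3\bigl(\bar p\comp_2\bar\pi\comp_2\sigma(w)\bigr),\\
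 X'&=(\bar p\comp_2\bar p\comp_2 W)\comp_3\bigl(\bar\pi\comp_2\bar p\comp_2\sigma(w)\bigr).
\end{align*}
If $M$~accepts, then there are swaps connecting $pp'\sigma(w)$ to $p'p\,\sigma(w)$. Since $d_2^\pm\pi=d_2^\pm p'$, and since \eqref{E4.1} holds in all dimensions, the same swaps can be made with $\pi$ in place of~$p'$. The second factors above are therefore equal, and $X=X'$.
\end{proof}

\begin{remark} \label{5.3}
By the space hierarchy theorem, the general word problem cannot be solved in polynomial space, let alone in polynomial time. The theorem also limits the possible descriptions of cells by pasting diagrams. Suppose that one could assign finite labelled graphs to the defined words of our three-dimensional computad, in polynomial time, so that two words were equal exactly when their graphs were isomorphic. Then its word problem would lie in NP, and we would have $\mathrm{NP}=\mathrm{PSPACE}$.
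\end{remark}

\section{Weak $n$-categories} \label{S6}

We finish by showing that Makkai's theorem has no analogue for weak $n$-categories when $n\geq 4$. By a weak $n$-category we mean an $(n,n)$-category in the sense of Rezk~\cite{Re}, or equivalently of Gepner and Haugseng~\cite{GH}. It is \emph{free on a finite computad} if it is built from the empty one by attaching finitely many cells of dimension at most~$n$, using homotopy pushouts. A functor out of it can then be constructed by choosing images for the generators in turn, with the prescribed boundaries. The $(n-1)$-cells with a given boundary and the $n$-cells between them form an ordinary category. Our undecidable question concerns composites of finitely many fixed morphisms in such a category, so it does not depend on a choice of notation for coherence cells.

We use the following fact (\cite{GH}, Section~6.3). If $C$~is a weak $4$-category with a chosen object, then the endomorphisms of the identity of that object form a bicategory $\Omega^2C$ which is naturally an algebra over the little discs operad~$E_2$, and every $E_2$-algebra in bicategories arises in this way up to equivalence. Objects, $1$-cells and $2$-cells in $\Omega^2C$ are $2$-cells, $3$-cells and $4$-cells in~$C$. We write $*$ for horizontal composition of $2$-cells, including whiskering. In this section composites are read from right to left.

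Let $\mathcal{V}$ be an $E_2$-algebra in bicategories, with unit~$1$, and let $s\colon 1\to 1$ be a $1$-cell. Take objects $X_1,\ldots,X_k$ and a configuration $P\in E_2(k)$, giving a product $X=X_1\otimes\ldots\otimes X_k$. Let $Z_P$ be the homotopy fibre at~$P$ of the map $E_2(k+1)\to E_2(k)$ which forgets the last disc; it is equivalent to a plane with $k$~punctures. A point of~$Z_P$ gives a functor
\[
 T\mapsto X_1\otimes\ldots\otimes X_k\otimes T
\]
together with an identification of its value at~$1$ with~$X$. Applying these functors to~$s$ gives a map from~$Z_P$ to the space of $1$-cells $X\to X$. We denote the image of the base point by $X\otimes s$, and we get a homomorphism
\[
 \theta\colon\pi_1Z_P\to\Aut(X\otimes s).
\]
The construction uses only the structure maps of the algebra. It is therefore natural in~$\mathcal{V}$ and in the~$X_i$, it varies continuously with~$P$, and it is compatible with composition in the operad.

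In terms of the standard generators $\tau_1,\ldots,\tau_k$ for the braid group on $k+1$ strands, $\pi_1Z_P$ is the free group on the elements
\[
 \xi_i=\tau_k\ldots\tau_{i+1}\tau_i^2\tau_{i+1}^{-1}\ldots\tau_k^{-1}\qquad(1\leq i\leq k).
\]
For $J\subset\{1,\ldots,k\}$ let $\xi_J$ be the product of the~$\xi_i$ with $i\in J$ in increasing order. If $i<k$, then conjugation by~$\tau_i$ takes $\xi_i$ to $\xi_{i+1}$ and fixes~$\xi_j$ for $j\neq i,i+1$. Let $\beta_J$ be the positive braid on the first~$k$ strands which moves the strands in~$J$ to the right past the others, one crossing at a time. Then
\begin{equation} \label{E6.1}
 \beta_J\xi_J\beta_J^{-1}=\xi_{k-|J|+1}\ldots\xi_k,
\end{equation}
which is the loop surrounding the last $|J|$ punctures. The braid gives an equivalence $\beta_J\colon X\to W\otimes Y$, where $Y$~is the product of the~$X_i$ with $i\in J$ and $W$~is the product of the others.

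\begin{proposition} \label{6.1}
Let $c\colon Y\to 1$ and $c'\colon W\to 1$ be $1$-cells, and let $f=(c'\otimes c)\circ\beta_J$. Then $f*\theta(\xi_J)$ is an identity.
\end{proposition}

\begin{proof}
By~\eqref{E6.1} and compatibility with composition in the operad, the equivalence~$\beta_J$ carries $\theta(\xi_J)$ to the automorphism $\theta(\xi_2)$ associated to the pair $(W,Y)$. By naturality in~$Y$, whiskering this with $W\otimes c$ gives a conjugate of $\theta'(\xi_2)*(W\otimes c)$, where $\theta'$~is associated to the pair $(W,1)$. A disc labelled by the unit can be forgotten, so $\theta'$~factors through the fundamental group of the plane with the second puncture filled in. Hence $\theta'(\xi_2)$ is an identity. The result follows on whiskering with~$c'$.
\end{proof}

\begin{example} \label{6.2}
Let $G$ be a countable group. A crossed $G$-set in the sense of Freyd and Yetter~\cite{FY} is a $G$-set~$Y$ with a function $y\mapsto|y|$ to~$G$ such that $|gy|=g|y|g^{-1}$. The countable crossed $G$-sets form a braided monoidal category: the tensor product is the cartesian product with $|(y,y')|=|y||y'|$, and the braiding is $(y,y')\mapsto(|y|y',y)$. Pullbacks are computed on underlying sets, so the tensor product preserves them.

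Let $\mathcal{V}_G$ be the bicategory with the same objects, whose $1$-cells are spans and whose $2$-cells are isomorphism classes of spans between spans (see~\cite{Ha}). Iterated spans are defined by diagrams in which certain squares are pullbacks, so their construction is functorial for pullback-preserving functors and it preserves products. Thus $\mathcal{V}_G$ is an $E_2$-algebra.

Let $a$ be~$G$ with the conjugation action and with $|g|=g$. Let $S$ be~$G$ with the left translation action and with $|v|=1$, and let $s$ be the span $1\leftarrow S\to 1$. For $X=a^{\otimes k}$, the $1$-cell $X\otimes s$ is the span
\[
 G^k\leftarrow G^k\times S\to G^k.
\]
An element~$\gamma$ of $\pi_1Z_P$ acts as a braid on $X\otimes T$, naturally in the crossed $G$-set~$T$, and $\theta(\gamma)$ is its action on the apex $X\otimes S$. The formula for the braiding shows that $\xi_i$ sends $(g,v)$ to $(g,g_iv)$, where $g=(g_1,\ldots,g_k)$. Therefore
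\[
 \theta(\gamma)(g,v)=\bigl(g,\gamma(g)v\bigr),
\]
where $\gamma(g)$ is obtained by substituting $g_i$ for~$\xi_i$.
\end{example}

\begin{theorem} \label{6.3}
For each $n\geq 4$ there is a weak $n$-category, free on a finite computad, whose word problem is undecidable. More precisely, it has an $n$-cell~$\eta$, and there are finitely many automorphisms of the source of~$\eta$, such that no algorithm decides whether $\eta\circ\phi=\eta$ for a given product~$\phi$ of these automorphisms and their inverses.
\end{theorem}

\begin{proof}
It is enough to treat $n=4$. Indeed the suspension of~$C$, which has two objects with $C$ as the hom from the first to the second, is free on a finite computad whenever $C$~is.

By the Novikov--Boone theorem (see \cite{Ro}, Chapter~12), there is a finitely presented group~$G$ with unsolvable word problem. We can arrange that each relator is a product of distinct generators in increasing order. To do so, first add a generator~$x'$ and a relator $xx'$ for each original generator~$x$, and write the original relators without inverses. Then replace each occurrence of $x$ or~$x'$ in an original relator by a new generator~$y$, adding the relator $x'y$ or $xy$ respectively. Number the generators~$y$ last, in order of occurrence. We thus have
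\[
 G=\langle\,\xi_1,\ldots,\xi_{k-1}\mid\xi_{J_1},\ldots,\xi_{J_m}\,\rangle
\]
for some non-empty subsets $J_r$ of $\{1,\ldots,k-1\}$.

Build~$C$ from a single object by attaching the following cells, described in terms of $\Omega^2C$. First attach an object~$a$, and put $X=a^{\otimes k}$. Next attach $1$-cells $s\colon 1\to 1$ and $c_j\colon a^{\otimes j}\to 1$ for $0<j<k$, and put
\[
 f_r=(c_{k-|J_r|}\otimes c_{|J_r|})\circ\beta_{J_r}\colon X\to 1.
\]
Finally attach $2$-cells $h_r\colon f_r\to f_{r+1}$ for $1\leq r<m$. Let $h\colon f_1\to f_m$ be their composite and let $\eta=h*(X\otimes s)$. For a word~$\gamma$ in $\xi_1,\ldots,\xi_{k-1}$ and their inverses we have
\[
 \eta\circ\bigl(f_1*\theta(\gamma)\bigr)=h*\theta(\gamma).
\]
We will show that this equals~$\eta$ if and only if $\gamma=1$ in~$G$. The theorem then holds for the automorphisms $f_1*\theta(\xi_i)$.

The elements~$\gamma$ with $h*\theta(\gamma)=\eta$ form a subgroup, namely the stabiliser of~$\eta$. Since $h$~factors through~$f_r$, the interchange law shows that this subgroup contains the kernel of $\gamma\mapsto f_r*\theta(\gamma)$. That kernel is normal, and it contains $\xi_{J_r}$ by Proposition~\ref{6.1}. The stabiliser therefore contains every conjugate of every relator, and hence every word which is trivial in~$G$.

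For the converse, map~$C$ to a weak $4$-category~$C'$ with $\Omega^2C'\simeq\mathcal{V}_G$. Send $a$~and~$s$ to the cells of Example~\ref{6.2}, and send~$c_j$ to the span from~$G^j$ to~$1$ whose apex is the subset of tuples with product~$1$. The braid~$\beta_{J_r}$ preserves the product of a tuple and the values of the entries that it moves to the right. So $f_r$ goes, up to isomorphism, to the span whose apex is the subset
\[
 Q_r=\{\,g\in G^k:g_1\ldots g_k=1,\ \xi_{J_r}(g)=1\,\}.
\]
Send~$h_r$ to the span of inclusions $Q_r\leftarrow Q_r\cap Q_{r+1}\to Q_{r+1}$, and put $Q=Q_1\cap\ldots\cap Q_m$. Then $h*\theta(\gamma)$ goes to the class of the span
\[
 Q_1\times S\leftarrow Q\times S\to Q_m\times S
\]
whose left leg is the inclusion and whose right leg is $(g,v)\mapsto\bigl(g,\gamma(g)v\bigr)$. If $h*\theta(\gamma)=\eta$, this span is isomorphic to the span of inclusions. The isomorphism is the identity because the left legs agree and are injective, so $\gamma(g)=1$ for all $g\in Q$. But $Q$~contains the tuple consisting of the $k-1$ generators of~$G$ followed by the inverse of their product. Therefore $\gamma=1$ in~$G$.
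\end{proof}

\begin{remark} \label{6.4}
The proof takes place entirely within $E_2$-algebras, so it also shows that the word problem for finitely generated free braided monoidal bicategories is undecidable. It needs the non-invertible $2$-cells~$h_r$, and it says nothing about the conjecture of~\cite{DV2} for braided monoidal categories.
\end{remark}

\end{document}
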